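# Fully commutative elements of types $A$ and $\tilde A$, counted by one inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagioli, Bousquet-Mélou, Jouhet and Nadeau expressed the length generating functions of fully commutative elements of types $A$ and $\tilde A$ through a $q$-Bessel series $J$. We give a short, self-contained proof of their theorem. We cut a permutation before each left-to-right maximum, and apply inclusion–exclusion to the condition that these maxima increase. Each term of $J$ then appears as a product of geometric series. With a different weight, the same argument proves the companion theorem on involutions.

## 1. Introduction

An element of a Coxeter group is *fully commutative* if any two of its reduced words are related by commutations of adjacent letters. Let $S_n$ and $\tilde S_n$ be the finite and affine symmetric groups, of types $A_{n-1}$ and $\tilde A_{n-1}$, with $\tilde S_1$ trivial. Write $\ell$ for the length, and put

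$$
A=\sum_{n\ge1}x^{n-1}\sum_{w\in S_n\ \mathrm{f.c.}}q^{\ell(w)},
\qquad
\tilde A=\sum_{n\ge1}x^{n}\sum_{w\in \tilde S_n\ \mathrm{f.c.}}q^{\ell(w)} .
$$

Let $\mathcal A$ and $\tilde{\mathcal A}$ be the same sums restricted to involutions. We use the notation $(u;q)_k=\prod_{i=0}^{k-1}(1-uq^i)$, and a prime denotes $\partial/\partial x$. The following are Theorems 1.1 and 1.2 of [2].

**Theorem 1.** *Let $\displaystyle J(x)=\sum_{k\ge0}\frac{(-x)^kq^{\binom k2}}{(q;q)_k\,(xq;q)_k}$. Then*

$$
A=\frac1{1-xq}\,\frac{J(xq)}{J(x)},
\qquad
\tilde A=-x\frac{J'(x)}{J(x)}-\sum_{n\ge1}\frac{x^nq^n}{1-q^n}.
$$

**Theorem 2.** *Let $\displaystyle \mathcal J(x)=\sum_{n\ge0}\frac{(-1)^{\lceil n/2\rceil}x^nq^{\binom n2}}{(q^2;q^2)_{\lfloor n/2\rfloor}}$. Then*

$$
\mathcal A=\frac{\mathcal J(-xq)}{\mathcal J(x)},
\qquad
\tilde{\mathcal A}=-x\frac{\mathcal J'(x)}{\mathcal J(x)}.
$$

### Previous proofs

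The formula for $A$ is due to Barcucci, Del Lungo, Pergola and Pinzani [1]. Hanusa and Jones [13] gave a first, more complicated, expression for $\tilde A$.

The proof in [2] starts from Stembridge's description of fully commutative elements as heaps [16]. The finite formulas are obtained by iterating functional equations. The affine formulas are then obtained from $q$-equations for lattice paths established in [3, 4], using second-order $q$-difference equations for auxiliary series.

The simplest earlier proofs that we know are the two combinatorial proofs of Biagioli, Jouhet and Nadeau [5]. Both begin by encoding permutations as labelled posets called alternating diagrams.

- The first turns diagrams into closed walks, and these into pyramids of monomers and dimers. It then applies Viennot's inversion lemma and computes the generating function of trivial heaps. It proves both theorems.
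- The second relates diagrams to periodic parallelogram polyominoes, and these to a constrained family of heaps of segments. That family is counted by adapting the proof of the inversion lemma. It proves Theorem 1.

### What is new

Our contribution is a shorter proof of both theorems in full. Theorem 1 needs one encoding, read directly from the one-line notation (Proposition 4), and one inclusion–exclusion (Lemma 5). There are no posets, heaps, paths, polyominoes, functional equations or $q$-series transformations. Theorem 2 follows from the same two statements once an involution is written in cycle form. We do not treat the other Coxeter types studied in [2].

The ingredients are classical. For finite permutations, the encoding by left-to-right maxima and its length formula are well known; see [9]. Lemma 5 is an instance of the Goulden–Jackson cluster method [11], which Edlin and Zeilberger extended to cyclic words [10]. Our clusters are equivalent to the trivial heaps of segments of Bousquet-Mélou and Viennot [8], which also underlie the second proof in [5]; see [14] for a formulation in terms of words. The new observation is that the sieve applies directly to the blocks of an affine permutation, with no intermediate objects.

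### Background

We use only the following textbook facts [7, §§2.4, 3.3, 8.3].

Call a bijection $w:\mathbb Z\to\mathbb Z$ *periodic* if $w(i+n)=w(i)+n$ for all $i$. It then permutes the residues modulo $n$, so

$$
\sigma(w)=\frac1n\sum_{i=1}^n\bigl(w(i)-i\bigr)
$$

is an integer. The group $\tilde S_n$ consists of the periodic bijections with $\sigma(w)=0$. Its standard parabolic subgroup $S_n$ is the stabilizer of $[1,n]=\{1,\dots,n\}$.

For $n\ge2$, right multiplication by the generator $s_p$ (indices modulo $n$) swaps the entries in positions $p+tn$ and $p+tn+1$ for every $t$. It lowers the length exactly when $w(p)>w(p+1)$. Put

$$
R_i=\#\{j>i: w(j)<w(i)\},\qquad L_i=\#\{j<i: w(j)>w(i)\}.
$$

Then $\ell(w)=R_1+\dots+R_n$. Finally, any two reduced words of an element are related by commutations and braid moves.

An element is fully commutative if and only if it *avoids 321*, meaning that there are no $i<j<k$ with $w(i)>w(j)>w(k)$. This is due to Billey, Jockusch and Stanley [6] for $S_n$ and to Green [12] for $\tilde S_n$. A short proof is included in the appendix.

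## 2. Permutations as tilings

Call the position $i$ a *record* of $w$ if $L_i=0$, that is, if $w(i)$ is a left-to-right maximum.

**Lemma 3.** *Let $w\in\tilde S_n$ avoid 321. If $i$ is a record, then $R_i=w(i)-i\ge0$. Otherwise $R_i=0$ and $w(i)<i$. In particular, $w$ is increasing on the records and on the non-records.*

*Proof.* Every $w\in\tilde S_n$ satisfies

$$
w(i)-i=R_i-L_i. \tag{1}
$$

To see this, start from the identity and follow one entry while multiplying by generators. When the entry moves one step left, it passes either a smaller entry, so that $R$ grows by 1, or a larger one, so that $L$ drops by 1. In each case both sides of (1) grow by 1. A step right does the opposite.

Avoiding 321 means that $R_iL_i=0$ for all $i$, so the lemma follows from (1). ∎

A *tile* is a pair $([a,z],b)$ with integers $a\le z\le b$. Its *size* is $z-a+1$, its *flag* is $b$, and its *overhang* is $b-z$. Translations act on $a,z,b$ simultaneously. A *tiling* of a set is a family of tiles whose intervals partition that set.

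- A tiling is *increasing* if its flags strictly increase from left to right.
- A tiling of $\mathbb Z$ is *$n$-periodic* if it is invariant under translation by $n$.
- A tiling of $[1,n]$ is *closed* if its last flag is $n$.

A closed increasing tiling of $[1,n]$ has all its flags in $[1,n]$. It therefore extends to an increasing $n$-periodic tiling, with which we identify it. For $e\ge0$, let $E_e$ be the tiling by the tiles $(\{i\},i+e)$, $i\in\mathbb Z$.

Let $w\in\tilde S_n$ avoid 321. It has records, by Lemma 3 and $\sigma(w)=0$. Cut $\mathbb Z$ just before each record, and give each resulting block $[a,z]$ the flag $b=w(a)$. The other $z-a$ entries of the block are smaller than $b$, and $R_a=b-a$. Hence

$$
b-z=\#\{j>z: w(j)<b\}\ \ge 0. \tag{2}
$$

This defines an increasing $n$-periodic tiling $T(w)$. By Lemma 3,

$$
\ell(w)=\sum (b-a), \tag{3}
$$

summed over the tiles of one period.

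For example, take $n=4$ and $(w(1),\dots,w(4))=(6,-3,-1,8)$. The tiles are $([1,3],6)$, $(\{4\},8)$ and their translates, and $\ell(w)=5+4$.

**Proposition 4.** *The map $T$ is a bijection from the 321-avoiding elements of $\tilde S_n$ onto the increasing $n$-periodic tilings other than $E_1,E_2,\dots$. The elements of $S_n$ correspond to the closed increasing tilings of $[1,n]$.*

*Proof.* Take an increasing $n$-periodic tiling with $k$ tiles per period. Its left ends $a_j$ and its flags $b_j$ form increasing sequences with $a_{j+k}=a_j+n$ and $b_{j+k}=b_j+n$. Any preimage must send $a_j$ to $b_j$ and be increasing on the remaining integers.

If $k=n$, the tiling is some $E_e$. The only candidate is $i\mapsto i+e$, which lies in $\tilde S_n$ exactly when $e=0$.

Suppose $r=n-k>0$. List the integers that are not left ends as an increasing sequence $(c_j)$, and those that are not flags as $(d_j)$. Then $c_{j+r}=c_j+n$ and $d_{j+r}=d_j+n$. The candidates are the periodic bijections

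$$
w_t:\quad a_j\mapsto b_j,\qquad c_j\mapsto d_{j+t}\qquad(t\in\mathbb Z).
$$

Since $\sigma(w_{t+1})-\sigma(w_t)=(d_{t+r+1}-d_{t+1})/n=1$, exactly one candidate $w$ lies in $\tilde S_n$. It is a union of two increasing subsequences, so it avoids 321.

We check that the records of $w$ are exactly the left ends. Each $a_j$ is a record by Lemma 3, since $w(a_j)\ge a_j$. Let $c$ be any other position, lying in the tile $([a,z],b)$. No later entry is smaller than $w(c)$, because the $a_j$ are records and $w$ increases on the $c_j$. So $R_c=0$, and (1) gives $w(c)\le c\le b=w(a)$. As $a<c$, the position $c$ is not a record. Thus $w$ is the unique preimage.

If $w\in S_n$, then $1$ and $n+1$ are records and the last record in $[1,n]$ has value $n$, so $T(w)$ is closed. Conversely, a closed increasing tiling is none of $E_1,E_2,\dots$. In its preimage, $w(1),\dots,w(n)$ are distinct integers, each at most $n$, with sum $1+\dots+n$. Hence $w\in S_n$. ∎

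## 3. Counting tilings

Give each tile a translation-invariant weight in $\mathbb Z[q]$, divisible by $q^{e}$, where $e$ is the overhang. This makes all the sums below converge in $\mathbb Z[[x,q]]$. The weight of a tiling of $[1,n]$ is $x^n$ times the product of its tile weights. The weight of an $n$-periodic tiling is defined in the same way, using one period.

A *cluster* is a tiling of some $[1,n]$, $n\ge1$, whose flags **weakly decrease**. Give a cluster with $k$ tiles the sign $(-1)^{k-1}$. Let $P$ be the sum of the signed weights of all clusters, and $P_0$ the same sum over closed clusters.

**Lemma 5.** *Summed over all $n\ge1$, the closed increasing tilings of $[1,n]$ and the increasing $n$-periodic tilings have respective total weights*

$$
\frac{P_0}{1-P}\qquad\text{and}\qquad\frac{xP'}{1-P}.
$$

*Proof.* Call the junction between two consecutive tiles *bad* if the flag does not increase there. By inclusion–exclusion, we may count arbitrary tilings in which some of the bad junctions are marked, with a factor $-1$ for each mark. In the periodic case the marks are periodic, and are counted in one period.

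Cut at all unmarked junctions. The pieces are translates of clusters, carrying the signs defined above, and no condition links one piece to the next.

A marked closed tiling is therefore an arbitrary sequence of clusters followed by a closed cluster. This gives $P_0/(1-P)$.

In a periodic tiling the flags grow by $n$ over a period, so each period contains a cut. A marked periodic tiling is therefore specified by the cluster covering the integer $1$, the place of $1$ in that cluster, and the sequence of clusters that completes the period. The first two choices give $xP'$, and the third gives $1/(1-P)$. ∎

**Proof of Theorem 1.** Give the tile $([a,z],b)$ the weight $q^{b-a}$. As an $n$-periodic tiling, $E_e$ has weight $x^nq^{ne}$. So (3), Proposition 4 and Lemma 5 give

$$
xA=\frac{P_0}{1-P},\qquad
\tilde A=\frac{xP'}{1-P}-\sum_{n\ge1}\frac{x^nq^n}{1-q^n}. \tag{4}
$$

A cluster with $k$ tiles is given by two independent choices. The first is the list of sizes $m_1,\dots,m_k\ge1$, whose sum we call $n$. The second is a partition $\lambda_1\ge\dots\ge\lambda_k\ge0$, the flags being $n+\lambda_i$.

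The $i$th tile has $b-a=\lambda_i+m_i+\dots+m_k-1$. Summing over $i$, the exponent of $q$ is $|\lambda|+\sum_i im_i-k$. The clusters with $k$ tiles thus have total weight

$$
\frac{q^{-k}}{(q;q)_k}\prod_{i=1}^k\frac{xq^i}{1-xq^i}
=\frac{x^kq^{\binom k2}}{(q;q)_k\,(xq;q)_k}.
$$

Hence $1-P=J(x)$. A cluster is closed when $\lambda_k=0$, which replaces $(q;q)_k$ by $(q;q)_{k-1}$. Hence

$$
P_0=\sum_{k\ge1}\frac{(-1)^{k-1}x^kq^{\binom k2}}{(q;q)_{k-1}\,(xq;q)_k}=\frac{x\,J(xq)}{1-xq}.
$$

Substituting into (4) proves the theorem. ∎

The proof also explains the correction term in $\tilde A$. It removes the shifts $i\mapsto i+e$ with $e\ge1$, which are periodic and avoid 321 but do not lie in $\tilde S_n$.

## 4. Involutions

We now change the weights. A tile with overhang $e$ gets the weight

$$
\omega=\begin{cases}
q^{2e+1}&\text{if it has size }2,\\
1&\text{if it has size }1\text{ and }e=0,\\
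0&\text{otherwise.}
\end{cases}
$$

Call a 321-avoiding $v\in\tilde S_n$ *thin* if all tiles of $T(v)$ have nonzero weight. By Lemma 3 and (2), this means that every block has size at most 2, and that the last entry of each block has no smaller entry to its right.

The next bijection is a periodic form of Foata's fundamental transformation [15, §1.3]: write the cycles in order and erase the parentheses. For example, the involution $3412=(3\,1)(4\,2)$ becomes $31\,|\,42$.

**Lemma 6.** *There is a bijection $w\mapsto v$ from the 321-avoiding involutions of $\tilde S_n$ onto the thin elements of $\tilde S_n$, such that $T(v)$ has weight $x^nq^{\ell(w)}$. Moreover, $w\in S_n$ if and only if $v\in S_n$.*

*Proof.* Through their cycles, the involutions of $\tilde S_n$ correspond to the partitions of $\mathbb Z$ into singletons and pairs that are invariant under translation by $n$. The condition $\sigma=0$ is automatic, since displacements cancel in pairs.

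Call such a partition *non-nesting* if ordering its parts by their minima or by their maxima gives the same order. If $w$ avoids 321, it is increasing on $\{i:w(i)\ge i\}$ by Lemma 3, so its partition is non-nesting. Conversely, if the partition is non-nesting, then $w$ is increasing on the minima and on the maxima, so it avoids 321.

*The bijection.* List the parts of a non-nesting partition in increasing order, writing the larger element of each pair first. One period of the resulting word contains each residue modulo $n$ once. So numbering its places consecutively by $\mathbb Z$ gives a periodic bijection. Shifting the numbering by one changes $\sigma$ by one, and hence exactly one numbering gives an element $v\in\tilde S_n$.

The maxima increase along the word, and so do the minima. Therefore $v$ avoids 321, the entries of its blocks are the given parts, and $v$ is thin. Conversely, in a thin element the first entries of the blocks increase, and so do the last entries. The sets of entries of its blocks thus form a non-nesting partition. These two constructions are mutually inverse.

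*The finite case.* If $w\in S_n$, the values $1,\dots,n$ occupy consecutive places in the word. The condition $\sigma(v)=0$ forces these places to be $1,\dots,n$, so $v\in S_n$. If $v\in S_n$, then $1$ and $n+1$ are records of $v$. Hence $[1,n]$ is a union of parts, and $w\in S_n$.

*The length.* By Lemma 3, $\ell(w)=\sum(d-c)$, summed over the pairs $\{c<d\}$ of one period. Since there is no nesting, every integer strictly between $c$ and $d$ belongs to a pair $\{c'<d'\}$ that crosses $\{c,d\}$. Thus

$$
d-c=1+e^-+e^+,
$$

where $e^-$ counts the pairs with $c'<c<d'<d$, and $e^+$ those with $c<c'<d<d'$. Over one period we have $\sum e^-=\sum e^+$, because both sums count crossings up to translation by $n$. So $\ell(w)=\sum(2e^++1)$.

Finally, $e^+$ is the number of entries of $v$ that are smaller than $d$ and lie to the right of the block with entries $d,c$. By (2), this is the overhang of the corresponding tile. ∎

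**Proof of Theorem 2.** The tilings $E_1,E_2,\dots$ now have weight $0$. Lemma 6, Proposition 4 and Lemma 5 give

$$
x\mathcal A=\frac{P_0}{1-P},\qquad \tilde{\mathcal A}=\frac{xP'}{1-P},
$$

where $P$ and $P_0$ are computed with the weights $\omega$.

In a cluster on $[1,n]$ all flags are at least $n$, so only the last tile can have overhang $0$. A cluster of nonzero weight therefore consists of $\lfloor n/2\rfloor$ tiles of size 2, followed, when $n$ is odd, by the tile $(\{n\},n)$. It has $\lceil n/2\rceil$ tiles in all.

Write the flags as $n+\lambda_i$ again. A tile $([a,z],b)$ of nonzero weight has weight $\prod_{j=a}^z q^{b-j}$, so the cluster has weight $x^nq^{\binom n2+2|\lambda|}$. Here $\lambda$ is any partition with at most $\lfloor n/2\rfloor$ nonzero parts. Hence $1-P=\mathcal J(x)$.

The cluster is closed when $\lambda$ has at most $\lceil n/2\rceil-1$ nonzero parts. Putting $n=m+1$, we get

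$$
P_0=\sum_{m\ge0}\frac{(-1)^{\lfloor m/2\rfloor}x^{m+1}q^{\binom{m+1}2}}{(q^2;q^2)_{\lfloor m/2\rfloor}}=x\,\mathcal J(-xq).
$$

This proves the theorem. ∎

## Appendix. Full commutativity is 321-avoidance

The three positions of a 321 pattern are distinct modulo $n$. So for $n\le2$ every element avoids 321, and every element also has a unique reduced word.

Let $n\ge3$. Call $u$ a *prefix* of $w$ if some reduced word of $w$ begins with a reduced word of $u$. Reduced words are connected by commutations and braid moves, and a braid move changes the multiplicities of the letters. So $w$ fails to be fully commutative exactly when one of its reduced words has a factor $s_{j-1}s_js_{j-1}$. Equivalently, some prefix $u$ of $w$ satisfies

$$
u(j-1)>u(j)>u(j+1)\quad\text{for some }j. \tag{5}
$$

A multiplication that increases the length never puts an inverted pair of entries back in order. Hence (5) implies that $w$ contains 321.

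Conversely, suppose that $w$ contains 321. Let $u$ be a shortest prefix of $w$ containing 321, at positions $i<j<k$. Moving $i$ and $k$ towards $j$ by multiples of $n$, we may assume that $j-n<i$ and $k<j+n$.

Choose $p$ with $i\le p<j$ and $u(p)>u(p+1)$. The shorter prefix $us_p$ avoids 321, so $s_p$ exchanges either the positions $i,j$ or the positions $j,k$. The second case would require $p\equiv j\pmod n$, which is false. Hence $i=j-1$. Symmetrically, a descent between $j$ and $k$ shows that $k=j+1$. So (5) holds. ∎
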